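\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{introcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ZR}{ZR}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}
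\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\TT}{\mathbb T}

\title{Rational singularities over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove vanishing theorems for families of singularities in mixed characteristic and over non-Noetherian bases. The Zariski--Riemann space of a flat local complete intersection over any valuation ring has no higher structure sheaf cohomology, provided the geometric special fibre is $F$-rational. This gives Elkik's theorem on families of rational singularities, for such fibres, over an arbitrary domain. Over a discrete valuation ring, we show that $F$-purity of the special fibre suffices for vanishing on normal crossings models when the generic fibre is smooth. These results follow from a local vanishing theorem below the log canonical threshold over any valuation ring, whose proof uses no resolution of singularities.
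\end{abstract}

\section{Introduction}

The valuation rings lying between a domain $B$ and its fraction field form the Zariski--Riemann space $\ZR(B)$, the limit of all blowups of $\Spec(B)$. We call $B$ \emph{valuatively rational} if
\[
B\longrightarrow \bR\Gamma(\ZR(B),\cO)
\]
is an isomorphism. For varieties in characteristic $0$ this is the usual notion of rational singularities. It makes sense without any finiteness assumption. It implies that $B\to\bR\Gamma(Y,\cO_Y)$ splits for every proper birational $Y\to\Spec(B)$, and that this map is an isomorphism when $B$ is Noetherian and $Y$ is regular. Antieau and Datta proved that valuation rings are derived splinters and asked about smooth algebras over them \cite{AD}. Regular algebras over valuation rings have since been studied by Lyu \cite{Lyu}. Our subject is singular algebras.

\begin{introthm}{\ref{thm:main}}
Let $V$ be a valuation ring, and let $B$ be the local ring of a flat, finitely presented $V$-scheme at a point of its special fibre. Suppose that near this point the geometric special fibre is a local complete intersection which is $F$-rational, or which is canonical and has a resolution. Then $B$ is valuatively rational.
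\end{introthm}

In characteristic $0$, a variety is a derived splinter exactly when its singularities are rational \cite{Kov00,Bha12}, and rational singularities are stable under deformation \cite{Elk78}. Both proofs use Grauert--Riemenschneider vanishing, which fails in other characteristics. There it is much harder to pass from splitting to vanishing. Chatzistamatiou and R\"ulling proved the vanishing of $R^if_*\cO_Y$ for resolutions of regular schemes \cite{CR11,CR15}. For mild singularities, Ishii and Yoshida treated $R^1f_*\cO_Y$ \cite{IY}. Baudin, Kawakami and R\"osler treated $R^1f_*\omega_Y$, and deduced that strongly $F$-regular threefolds are rational \cite{BKR}. In mixed characteristic, Ma and Schwede showed that an $F$-rational special fibre makes the total space pseudo-rational \cite{MS21}, a condition on $f_*\omega_Y$ and not on the higher direct images. Theorem \ref{thm:main} gives vanishing in every degree and dimension. Because it holds for all valuation rings, it globalizes to an arbitrary base.

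\begin{introcor}{\ref{cor:base-change}}
Let $R\to S$ be a flat, finitely presented map of domains whose geometric fibres are as in Theorem \ref{thm:main}. Then
$\bR\Gamma(\ZR(R),\cO)\otimes_RS\simeq\bR\Gamma(\ZR(S),\cO)$.
\end{introcor}

For arithmetic degenerations we can allow special fibres that are not even normal.

\begin{introthm}{\ref{thm:F-pure}}
Let $X$ be a flat scheme of finite type over a discrete valuation ring. Suppose that the generic fibre is smooth and that the geometric special fibre is an $F$-pure local complete intersection. Let $f\colon Y\to X$ be proper, birational, and an isomorphism on generic fibres, where $Y$ is regular and its special fibre has strict normal crossings support. Then $\bR f_*\cO_Y=\cO_X$ and $\bR f_*\omega_Y=\omega_X$.
\end{introthm}

Both theorems come from a substitute for relative Kawamata--Viehweg vanishing. For a finitely generated ideal $\fa$, let $\cL_\lambda(\fa)$ be the sheaf of rational functions $h$ with $v(h)\ge-\lambda v(\fa)$ on the Zariski--Riemann space.

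\begin{introthm}{\ref{thm:KV}}
Let $A$ be a local ring of affine space over a valuation ring $V$, at a point of the special fibre. Let $\lambda\ge0$ be a rational number whose denominator is invertible in $V$. If $\lambda$ is less than the log canonical threshold of $\fa$ on the special fibre, then $\bR\Gamma(\ZR(A),\cL_\lambda(\fa))=A$.
\end{introthm}

To prove this, we lower the pole order of a cohomology class by moving points along discs on which $\fa$ does not become smaller and which eventually leave its zero locus. A Liouville theorem (Proposition \ref{prop:liouville}) carries the better bound at the edge of the disc back to its centre. The discs must form a proper family over which cohomology classes survive, and for that it is enough that the family have Euler characteristic prime to the residue characteristic $p$. The main new step is to produce such a family by showing that a Hilbert series of jets still has a pole after reduction modulo $p$ (Proposition \ref{prop:arcs}).

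Several ingredients are borrowed. The link between jets and thresholds, and the use of the hypersurface $\sum u_ja_j$ attached to an ideal, come from Musta\c{t}\u{a}'s work \cite{Mus01,Mus02}; we use the characteristic-free results of \cite{Zhu,IR}. Splitting by the trace of a perfect complex is used in \cite{Bha12}, and d\'evissage of Euler characteristics in \cite{ELW}. Characters of spaces of polynomial maps under rescaling of the parameter are familiar from \cite{GL}.

We do not settle whether all derived splinters have rational singularities. That question remains open here for strongly $F$-regular rings which are not complete intersections, and for complete intersections in mixed characteristic whose special fibre is worse than log canonical.

\section{Preliminaries}

Valuations are written additively, and we pass freely between a valuation and its ring.

\subsection{Zariski--Riemann spaces}

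Let $R$ be a domain and $K$ a finitely generated extension of $\Frac(R)$. The space $\ZR(K/R)$ consists of the valuation rings $W$ of $K$ containing $R$. Its topology is generated by the sets $\{W: f\in W\}$, and $\cO$ is the subsheaf of the constant sheaf $K$ with stalks $\cO_W=W$. We write $\ZR(R)$ if $K=\Frac(R)$. A \emph{model} is an integral closed subscheme $Y$ of some $\mathbb P^n_R$ with function field $K$. The space $\ZR(K/R)$ is spectral, and it is the cofiltered limit of the models as a locally ringed space; see \cite{FK18}. Denote the projections by $p_Y$.

Call a subsheaf $\cF\subset K$ \emph{fractional} if locally there are $f\in K^\times$ and $N\ge1$ with $\cF_W=\{h:h^N\in fW\}$. We use the following consequences of the continuity of cohomology on spectral spaces.
\begin{enumerate}
\item[(Z1)] For $t\in R$ one has $H^i(\ZR(K/R),\cO/t)=\colim_Y H^i(Y,\cO_Y/t)$.
\item[(Z2)] Let $\pi\colon\ZR(L/S)\to\ZR(K/R)$ be induced by inclusions $K\subset L$ and $R\subset S$. For any abelian sheaf $\cF$, the stalk of $R^i\pi_*\cF$ at $W$ is $H^i(\ZR(L/WS),\cF)$.
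\item[(Z3)] Cohomology of a fractional sheaf commutes with localization of $R$. If $R$ is a valuation ring, it vanishes in degrees above the transcendence degree of $K$ over $\Frac(R)$.
\end{enumerate}
For (Z3), note that the stalk of $\cF$ at $W[1/g]$ is $\cF_W[1/g]$ for $0\ne g\in W$. By quasi-compactness, $p_{Y*}\cF$ is therefore quasi-coherent. Moreover $H^i(\cF)=\colim_Y H^i(Y,p_{Y*}\cF)$. Over a valuation ring, every fibre of a model has the dimension of the generic fibre, which gives the vanishing.

\subsection{Descent and Euler characteristics}

\begin{lemma}\label{lem:trace}
Let $g\colon Y'\to Y$ be a morphism such that $\bR g_*\cO_{Y'}$ is perfect, with rank invertible on $Y$. Then $\cO_Y\to\bR g_*\cO_{Y'}$ splits.
\end{lemma}

\begin{proof}
Put $E=\bR g_*\cO_{Y'}$. The multiplication of $E$ and the trace give maps $\cO_Y\to E\to\bR\mathcal{H}om(E,E)\to\cO_Y$, whose composite is the rank.
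\end{proof}

\begin{corollary}\label{cor:resolution}
Let $B$ be Noetherian and valuatively rational, and let $f\colon Y\to X=\Spec(B)$ be proper and birational with $Y$ regular. Then $\bR f_*\cO_Y=\cO_X$. If $B$ is Gorenstein, then also $\bR f_*\omega_Y=\omega_X$.
\end{corollary}

\begin{proof}
By Chow's lemma, the models dominating $Y$ are cofinal. Each satisfies Lemma \ref{lem:trace} with rank one, so $H^i(Y,\cO_Y)$ injects into $H^i(\ZR(B),\cO)$. This gives the first claim, and Grothendieck duality gives the second.
\end{proof}

\begin{definition}
Let $R\subset K$ be as above. A finitely generated extension $L/K$ is \emph{admissible} if $\chi(\Gamma,\cO_\Gamma)$ is invertible in $R$ for a cofinal set of projective models $\Gamma$ of $L$ over $K$.
\end{definition}

For instance, a finite extension is admissible if its degree is invertible in $R$.

\begin{proposition}\label{prop:descent}
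If $L/K$ is admissible and $t\in R$, possibly zero, then the map
$H^i(\ZR(K/R),\cO/t)\to H^i(\ZR(L/R),\cO/t)$ is injective.
\end{proposition}

\begin{proof}
Suppose that a class on a model $Y$ of $K$ dies on a model $Y'\subset\mathbb P^n_Y$ of $L$. We may assume that the generic fibre $\Gamma$ of $Y'\to Y$ has invertible Euler characteristic. It defines a $K$-point of a projective Hilbert scheme $H$. Let $Y_1$ be the closure of this point in $Y\times H$, and let $g\colon Y_1'\to Y_1$ be the universal family. Then $Y_1$ is a model of $K$, and $g$ is flat, projective and finitely presented. By flatness, $Y_1'$ is the schematic closure of $\Gamma$, so it maps to $Y'$.

Lemma \ref{lem:trace} applies to $g$. By flatness and the projection formula, $\cO_{Y_1}/t\to\bR g_*(\cO_{Y_1'}/t)$ splits too. Hence the class dies on $Y_1$.
\end{proof}

\subsection{Thresholds on the special fibre}\label{sec:thresholds}

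From now on $V$ is a valuation ring with residue field $k$, and
\[
A=V[x_1,\dots,x_n]_\fp,\qquad K=\Frac(A),\qquad \fZ=\ZR(A),
\]
where $\fp$ is a prime containing $\fm_V$. A rational number is \emph{tame} if its denominator is invertible in $V$.

Let $\fa\subset A$ be generated by finitely many polynomials. We define $\lct(\fa)$ as the supremum of the $\kappa\ge0$ with the following property: for some open neighbourhood $U$ of $\fp$ in $\mathbb A^n_k$ and every $m\ge1$, the $\bar k[z]/(z^m)$-points of $U$ at which these polynomials vanish have codimension at least $\kappa m$. By \cite[Thm.~B]{Zhu}, the largest such $\kappa$ for a given $U$ is the log canonical threshold on $U_{\bar k}$, defined using all divisorial valuations. The definition gives at once
\begin{equation}\label{eq:lct}
\lct(\fa^M)\ge\lct(\fa)/M,\qquad \lct(\fa+(\xi^N))\ge\lct(\fa)+1/N,
\end{equation}
where the second ideal lies in $A[\xi]_{(\fp,\xi)}$.

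A ring $B$ as in Theorem \ref{thm:main} has the form $A/I$, where $I=(f_1,\dots,f_c)$ and the $f_j$ form a regular sequence both in $A$ and in $A/\fm_VA$. Conditions on its geometric special fibre $X_0=V(I)\subset U_{\bar k}$ refer to a sufficiently small $U$.

\begin{lemma}\label{lem:thresholds}
Let $B=A/I$ be as above.
\begin{enumerate}
\item[{\rm(1)}] If $X_0$ is $F$-pure, then $\lct(I)\ge c$.
\item[{\rm(2)}] If $X_0$ is $F$-rational, or is canonical and has a resolution, then $\lct(I+(b))>c$ for every $b\in A\setminus(I+\fm_VA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $k$ has characteristic $p$, and let $q$ denote a power of $p$. If $h\notin\fm^{[q]}$ at a closed point $\fm$ of $U_{\bar k}$, then the pair with boundary $\frac1{q-1}\operatorname{div}(h)$ is $F$-pure there. It is therefore log canonical \cite{HW02}.

In (1), Fedder's criterion \cite{Fed83} lets us take $q=p$ and $h=(f_1\cdots f_c)^{p-1}\in I^{c(p-1)}$ at every point of $X_0$.

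In (2), $X_0$ is normal, so after shrinking $U$ the element $b$ is a nonzerodivisor on it. An $F$-rational complete intersection is strongly $F$-regular. By \cite{Gla96} we may then take $h=b(f_1\cdots f_c)^{q-1}$ for some $q$. This gives $\lct(I+(b))\ge c+1/(q-1)$.

Suppose instead that $X_0$ is canonical, in any characteristic, with a resolution $Y_0$. Log discrepancies over $X_0$ are at least those over $Y_0$, and thresholds on a smooth variety are positive \cite{Zhu}. Thus $(X_0,b^\delta)$ is log canonical for some $\delta>0$. Inversion of adjunction \cite[\S3]{IR} states, for a normal local complete intersection and a proper closed subset $T\subset X_0$, that
\[
\operatorname{mld}(T;X_0,b^\delta)=\operatorname{mld}(T;U_{\bar k},I^cb^\delta).
\]
Taking $T=V(I,b)$ gives $\lct(I+(b))\ge c+\delta$.
\end{proof}

\section{The line over a valuation ring}

\subsection{A Liouville theorem}

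Let $W$ be a valuation ring with fraction field $F\ne W$, and put $\fC_W=\ZR(F(z)/W)$. Extend the valuation $v$ to an algebraic closure $\bar F$, with ring $\bar W$ and value group $\Lambda$. For $a\in\bar F$ and $r\in\Lambda$ there is a Gauss valuation
\[
w_{a,r}\Big(\sum c_i(z-a)^i\Big)=\min_i\big(v(c_i)+ir\big).
\]
These valuations form the tree $\TT$ of closed discs in $\bar F$, and each restricts to a point of $\fC_W$. An element $b\in\bar F$ is an end of $\TT$, approached by $w_{b,r}$ as $r$ grows. The directions at $w\in\TT$ correspond to the closed points of $\mathbb P^1$ over the residue field of $\bar W$.

For $h\in\bar F(z)^\times$, the function $w\mapsto w(h)$ is piecewise linear. Its slope at $w$ in a given direction is the order, at the corresponding point, of the reduction of $h/e$, where $e\in\bar F$ satisfies $v(e)=w(h)$. These facts are checked by factoring $h$ into linear forms.

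A \emph{depth function} is a function $d(w)$ built from finitely many functions $w(f)$, with $f\in F(z)^\times$, by taking rational linear combinations, minima and maxima, such that $0\le d(w)\le w(t)$ for some nonzero $t\in W$. It defines a fractional sheaf $\cI_d=\{h:w(h)\ge d(w)\}\subset\cO$.

\begin{proposition}\label{prop:liouville}
Let $d$ be a depth function which is nondecreasing along every path in $\TT$ towards some $b\in\bar F$. Let $0<\delta\le1$ be a rational number such that all slopes of $\delta d$ exceed $-1$. Then for each $s\in H^0(\fC_W,\cO/\cI_d)$ there is $c\in\bar W$ with
\[
w(s-c)\ge\delta d(w)\qquad\text{for all }w\in\TT.
\]
One can take $c=s(b)$, the value at $b$ of a representative of $s$ at the composite of $\operatorname{ord}_b$ and $v$.
\end{proposition}

\begin{proof}
Represent $s$ by $s_j\in\cO(U_j)$ on a finite cover by basic open sets, and put $c=s(b)$. The function
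\[
\varphi(w)=\min\big(w(s_j-c),\,d(w)\big)\qquad(w\in U_j)
\]
is well defined and nonnegative on $\TT$.

All the data involve finitely many linear forms $z-b_l$, among which we include $z-b$. Hence $\varphi$ and $d$ factor through the retraction onto the union of the lines $\{w_{b_l,r}\}_{r\in\Lambda}$. Each $U_j$ meets any line in a finite union of closed intervals. So along a line both functions are continuous and piecewise linear, with finitely many breaks. Being bounded, they are constant near the ends. Thus $\psi=\varphi-\delta d$ attains a minimum. Near the end $b$ we have $\varphi=d$, and so $\psi\ge0$ there.

Suppose that the minimum is negative. Start at a point attaining it, move towards $b$, and let $w$ be the last point on this path which attains it. Then $\varphi(w)<d(w)$. Choose $e\in\bar F$ with $v(e)=\varphi(w)$. For those $j$ with $w\in U_j$, the functions $(s_j-c)/e$ all have the same nonzero reduction $\bar s$.

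In any direction from $w$, some $U_j$ contains an initial closed segment. The slope of $\varphi$ in that direction is therefore the corresponding order of $\bar s$. By minimality, this integer is at least the slope of $\delta d$, so it is nonnegative. Hence $\bar s$ has no poles and is constant, and all slopes of $\varphi$ at $w$ vanish. But then $\psi$ does not increase as we leave $w$ towards $b$, contrary to the choice of $w$.
\end{proof}

\subsection{Polynomial rings}

The next result is close to Raynaud's theorem on cohomological flatness \cite{Ray70} and to van der Put's computations on the rigid disc \cite{vdP82}. We need it in arbitrary rank.

\begin{corollary}\label{cor:line}
For every valuation ring $W$, one has $\bR\Gamma(\fC_W,\cO)=W$. For every domain $R$ and finitely generated extension $L$ of $\Frac(R)$, the projection $\pi\colon\ZR(L(z)/R[z])\to\ZR(L/R)$ satisfies $\bR\pi_*\cO=\cO[z]$. In particular, $A$ is valuatively rational.
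\end{corollary}

\begin{proof}
The first claim is clear for a field, so let $W\ne F$. By (Z3) only $H^1$ is in question, and it is torsion. It suffices to show that every $s\in H^0(\fC_W,\cO/t)$, for $0\ne t\in W$, comes from $W$. Apply Proposition \ref{prop:liouville} with $d=v(t)$, $\delta=1$ and $b=0$. We get $c\in W$ such that $s-c$ vanishes at all points of $\TT$.

The support of $s-c$ is closed. If it is nonempty, it contains a valuation extending $v$, which we extend to a valuation $w$ of $\bar F(z)$. Among the finitely many linear forms that occur, let $z-b_0$ have the largest value $r=w(z-b_0)$. Then $w(z-b_l)=\min(r,v(b_0-b_l))$ for all $l$. Membership in the support is thus a Boolean combination of linear inequalities in $r$ with constants in $\Lambda$. As $\Lambda$ is divisible and nonzero, there is a solution $r'\in\Lambda$. So $w_{b_0,r'}$ lies in the support, a contradiction.

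The pullback of $\cO(m)$ from $\mathbb P^1_W$ to $\fC_W$ is, for $m\geq 0$, a quotient of $\cO^2$ by an invertible sheaf. By (Z3) it has no higher cohomology. Taking the colimit over $m$ gives $\bR\Gamma(\ZR(W[z]),\cO)=W[z]$. The remaining claims follow from (Z2) and (Z3).
\end{proof}

\section{Families of arcs with invertible Euler characteristic}

\subsection{A Hilbert series modulo $p$}\label{sec:arcs}

Let $\fa=(a_1,\dots,a_s)$ be a proper ideal of $A$, generated by nonzero polynomials. Put
\[
C=A[u_1,\dots,u_s],\qquad G=\sum_j u_ja_j,\qquad r=n+s.
\]
By an \emph{arc} over a field $L\supset C$ we mean a nonconstant $r$-tuple of polynomials
\[
y(z)=(x(z),u(z))=(x,u)+\sum_{0<i<m}y_iz^i,\qquad y_i=(y_{l,i})_l\in L^r.
\]
Write $a_j(x(z))=\sum_i a_{j,i}z^i$ and $G(y(z))=\sum_iG_iz^i$. For $v\in\ZR(L/C)$, put
\[
\rho(v)=\max\{-v(y_{l,i})/i:\ y_{l,i}\ne0\}.
\]
Rescaling $z$ by an element of valuation $\rho(v)$ makes the arc integral, with nonconstant reduction.

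\begin{proposition}\label{prop:arcs}
Suppose that $\lct(\fa)>1$. There is an integer $m$ such that every finite extension $K'$ of $\Frac(C)$ has an admissible extension $L$ carrying an arc of degree less than $m$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] $G(y(z))\equiv G\pmod{z^m}$.
\item[{\rm(2)}] For every $v\in\ZR(L/C)$, there are $j$ and $i<m$ with $v(a_{j,i})+i\rho(v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be the characteristic of $k$ if this is positive, and any prime otherwise. In both cases, integers prime to $p$ are invertible in $V$. Fix $\kappa>1$ and $U$ as in the definition of $\lct(\fa)$, with $U$ affine. Since $\fa$ is proper, $\kappa\le n$. Take $m=p^\ell$, where
\begin{equation}\label{eq:ell}
(\kappa-1)\,\ell\,(1-1/p)>r.
\end{equation}
Regard the $y_{l,i}$ as variables of degree $i$, and put $S=A[y_{l,i}]$. The ideal $\mathfrak c=(a_{j,i}:0\le i<m)\subset S$ is homogeneous.

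\emph{Step 1: equations which avoid $V(\mathfrak c)$.}
For $0\le e<\ell$, let $\Sigma_e\subset U\times\mathbb A^{r(m-1)}$ be the part of $V(\mathfrak c)$ on which $e$ is the least $p$-adic valuation of the degree of a nonzero coordinate $y_{l,i}$. The corresponding arcs are polynomials in $z^{p^e}$, and $\fa$ vanishes on them to order $m/p^e$ in that variable. Hence
\[
\dim\Sigma_e\le d_e:=\lfloor (r-\kappa)m/p^e\rfloor.
\]
Put $d_\ell=0$. For $b=\ell-1,\dots,0$ in turn, choose successively $d_b-d_{b+1}$ forms $h$ whose degrees have $p$-adic valuation exactly $b$. We require that, for every $e\le b$, each form be nonzero at the generic points of the intersection of $\Sigma_e$ with the zeros of the earlier forms.

Such forms exist by prime avoidance, as follows. Each homogeneous prime $\mathfrak q_\nu$ to be avoided omits a variable $y_\nu$ whose degree divides $D$, where $D$ is $p^b$ times the prime-to-$p$ part of $m!$. We may assume that the primes are pairwise incomparable. Choose a homogeneous $g_\nu\notin\mathfrak q_\nu$ lying in all the others. For any large $D'$ prime to $p$, suitable exponents make $\sum_\nu g_\nu^Dy_\nu^{n_\nu}$ homogeneous of degree $DD'$. This form lies in no $\mathfrak q_\nu$.

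In the end $\Sigma_e$ has been cut properly $d_e$ times. What is left has dimension at most zero and is a union of one-dimensional $\mathbb G_m$-orbits, so it is empty. Lift the forms $h$ to $S$. The scheme $\Proj S/(\mathfrak c,h)$ is proper over the local ring $A$ and has empty closed fibre. Thus
\begin{equation}\label{eq:empty}
\Proj S/(\mathfrak c,h)=\emptyset.
\end{equation}

\emph{Step 2: the pole.}
Consider the Koszul complex of $G_1,\dots,G_{m-1}$ and the forms $h$ on $K'[y_{l,i}]$. The alternating sum of the Hilbert series of its homology is
\[
P(T)=\frac{\prod_h(1-T^{\deg h})}{\prod_{0<i<m}(1-T^i)^{r-1}}.
\]
Modulo $p$, the order of $1-T^i$ at $T=1$ is the largest power of $p$ dividing $i$. The denominator therefore has order $(r-1)m\ell(1-1/p)$. The numerator has order
\[
\sum_{b<\ell}p^b(d_b-d_{b+1})=d_0+\sum_{0<e<\ell}d_e(p^e-p^{e-1})\le(r-\kappa)m\ell(1-1/p)+rm.
\]
By \eqref{eq:ell}, the reduction of $P$ has a pole at $T=1$, so it is not a polynomial. Hence some Koszul homology module $H$ has $\dim_{K'}H_N$ prime to $p$ for infinitely many $N$. For large $N$, this dimension is the Euler characteristic of the coherent sheaf $\widetilde{H(N)}$ on
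\[
Q=\Proj K'[y_{l,i}]/(G_1,\dots,G_{m-1},h).
\]

\emph{Step 3: the field.}
By d\'evissage, there is an integral closed subscheme $\Gamma\subset Q$ with $\chi(\cO_\Gamma)$ prime to $p$. Choose one of least dimension, and let $L$ be its function field. Every coherent sheaf on $Q$ with support of smaller dimension has Euler characteristic divisible by $p$. So $\chi(\cO_{\Gamma'})\equiv\chi(\cO_\Gamma)$ modulo $p$ for every projective model $\Gamma'$ dominating $\Gamma$. Thus $L/K'$ is admissible.

The homogeneous fraction ring of $\Gamma$ is $L[T^{\pm1}]$ for some homogeneous element $T$. Setting $T=1$ gives an arc over $L$ which satisfies (1) and the equations $h=0$. Given $v$, pass to a valued extension and rescale $z$ by an element of valuation $\rho(v)$. The reduction of the rescaled arc is a point of $\Proj S/(h)$. By \eqref{eq:empty} it lies outside $V(\mathfrak c)$, which is (2).
\end{proof}

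\section{Vanishing below the threshold}

For a nonzero finitely generated ideal $\fa$ and a rational $\lambda\ge0$, the sheaf $\cL_\lambda(\fa)=\{h:v(h)\ge-\lambda v(\fa)\}$ is fractional and contains $\cO$.

\subsection{Lowering the pole order}

We keep the notation of \S\ref{sec:arcs}.

\begin{lemma}\label{lem:retraction}
Let $N$ be invertible in $V$, let $K'=K(u)(G^{1/N})$, and let $\fZ'=\ZR(K'/C)$. For $\lambda\in\frac1N\mathbb Z\cap[0,1)$, the pullback maps
\[
H^i(\fZ,\cL_\lambda(\fa))\longrightarrow H^i(\fZ',G^{-\lambda}\cO)
\]
have retractions which are compatible with increasing $\lambda$.
\end{lemma}

\begin{proof}
Let $\pi\colon\fZ'\to\fZ$ be the projection, and fix $W\in\fZ$. After a linear change of the variables $u$ over $W$, we have $G=au_1$, where $a$ generates $\fa W$. Some irreducible factor of $T^N-a$ over $K$ has degree invertible in $V$. Let $K_1$ be the extension it defines. Then $K'K_1=K_1(u_1^{1/N},u_2,\dots,u_s)$ is admissible over $K'$. By Corollary \ref{cor:line} and (Z3), the sheaf $\cO$ has no higher cohomology on $\ZR(K'K_1/W[u])$. Proposition \ref{prop:descent} and (Z2) now give $R^i\pi_*(G^{-\lambda}\cO)=0$ for $i>0$.

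Let $h$ be a germ of $\pi_*(G^{-\lambda}\cO)$ at $W$, and put $h_0=\frac1N\operatorname{Tr}_{K'/K(u)}h$. This function obeys the same valuative bounds as $h$. On $\mathbb A^s_K$ it has a pole of order at most $\lambda<1$ along $G=0$ and no other pole, so it is a polynomial. The Gauss valuation shows that its coefficients lie in $\cL_\lambda(\fa)_W$. The map $h\mapsto h_0(0)$ is the required retraction.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\lct(\fa)>1$. There is a tame $\epsilon\in(0,1)$ such that
\[
H^i(\fZ,\cL_{(1-\epsilon)\lambda}(\fa))\longrightarrow H^i(\fZ,\cL_\lambda(\fa))
\]
is surjective for every $i$ and every tame $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
Take $m$ from Proposition \ref{prop:arcs}. Choose $M\ge m$ with $M\ge m\deg a_j$ for all $j$. Put $\delta=1/(2M+1)$, and fix a tame $\epsilon$ with $0<\epsilon\le\delta/m$.

Given $\lambda$, choose $N$ invertible in $V$ with $N\lambda$ and $N\epsilon\lambda$ integers. Let $K'$ be as in Lemma \ref{lem:retraction}, and put $t=G^{\epsilon\lambda}$. Take $L$ and $y(z)$ from Proposition \ref{prop:arcs}, and put $\fY=\ZR(L/C)$. We will show that the map
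\begin{equation}\label{eq:zero}
H^i(\fZ,\cL_\lambda(\fa))\longrightarrow H^i(\fY,\cO/t),\qquad h\longmapsto G^\lambda h,
\end{equation}
is zero. This suffices. Indeed, Proposition \ref{prop:descent} over $C[G^{1/N}]$ then gives the same statement with $\fZ'$ in place of $\fY$. So the image of any class in $H^i(\fZ',G^{-\lambda}\cO)$ comes from $H^i(\fZ',G^{-(1-\epsilon)\lambda}\cO)$, and we apply Lemma \ref{lem:retraction}.

\emph{Step 1: pullback along the arc.}
Consider $\pi\colon\fC=\ZR(L(z)/C)\to\fY$. For $w\in\fC$, put
\[
\theta=w(z)-\rho(w),\qquad \mu=\max\big(0,\min_jw(a_j(x(z)))\big),\qquad g=w(G),
\]
and define
\[
d=\lambda\max\big(0,\min(m\theta-\mu,\,g)\big),\qquad
d'=\lambda\max\big(0,\min(m\theta,\,g)-\mu\big).
\]
Then $0\le d'\le d\le g$. These functions define fractional sheaves $\cI_d\subset\cI_{d'}\subset\cO$, and $\cO/\cI_d$ is supported on the closed set $\cR=\{d>0\}$.

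On $\cR$ we have $\theta>0$, so $x(z)\equiv x$ modulo the maximal ideal of $w$. The embedding $K\to L(z)$ given by $x\mapsto x(z)$ therefore carries $A$ into $\cO_w$. It defines a continuous map $\gamma\colon\cR\to\fZ$.

On $\cR$ we also have $\mu<m\theta$. The element $G(y(z))=\sum u_j(z)a_j(x(z))$ has value at least $\mu$. By Proposition \ref{prop:arcs}(1), it differs from $G$ by an element of value at least $m\theta$. Hence $g\ge\mu$. For a germ $h$ of $\cL_\lambda(\fa)$ at $\gamma(w)$, it follows that
\[
w\big(G^\lambda h(x(z))\big)\ge\lambda(g-\mu)\ge d'.
\]
We obtain a map of sheaves $\gamma^{-1}\cL_\lambda(\fa)\to(\cI_{d'}/\cI_d)|_\cR$, and thus maps
\begin{equation}\label{eq:complex}
H^i(\fZ,\cL_\lambda(\fa))\longrightarrow H^i(\fC,\cO/\cI_d)\longrightarrow H^i(\fC,\cO/\cI_{d'})
\end{equation}
whose composite is zero. By (Z2), (Z3) and Corollary \ref{cor:line}, neither $\cO/\cI_d$ nor $\cO/\cI_{d'}$ has higher direct images under $\pi$.

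\emph{Step 2: the shape of $d$ and $d'$.}
Fix $W\in\fY$ with $g>0$, and consider the tree $\TT$ of $\fC_W$. All slopes of $d$ and $d'$ have absolute value at most $2M$. Call $\{w_{0,r}\}_r$ the axis. On the path from any point to the axis, $\theta$ is constant and $\mu$ does not increase. So $d$ and $d'$ do not decrease along that path.

On the axis, both functions vanish for $\theta\le0$. For $\theta\ge0$, Proposition \ref{prop:arcs}(2) shows that $\mu$ is a concave function of $\theta$ which vanishes at $0$ and has slopes between $0$ and $m-1$. Consequently $d$ is nondecreasing towards the end $0$.

Likewise $d'$ is nondecreasing towards the point $\tau(W)$ of the axis at which $\theta=g/m$. At this point,
\begin{equation}\label{eq:gain}
\delta d\ge\delta d'\ge\delta\lambda g/m\ge v(t).
\end{equation}
Choose a direction at $\tau(W)$ which leaves the axis and contains no zero of any $a_j(x(z))$. The function $d'$ is constant on this branch. So $d'$ is nondecreasing towards any end $b$ in it.

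\emph{Step 3: comparing the centre with the point $\tau(W)$.}
Let $\sigma(W)$ be the composite of $\operatorname{ord}_z$ with $W$. Define $\tau(W)$ for all $W\in\fY$ as the Gauss valuation with $\theta=g/m$. Both $\sigma$ and $\tau$ are continuous sections of $\pi$. For $\tau$, this is because an inequality between the Gauss values of two polynomials is a finite union of finite intersections of non-strict inequalities on $\fY$. Evaluation at $z=0$ and restriction along $\tau$ give maps of sheaves
\[
\sigma^*\colon\pi_*(\cO/\cI_d)\to\cO_\fY/t,\qquad
\tau^*\colon\pi_*(\cO/\cI_{d'})\to\tau^{-1}(\cO_\fC/t).
\]
The last sheaf contains $\cO_\fY/t$. We claim that $\tau^*$ takes values in this subsheaf, and that its composite with $\pi_*(\cO/\cI_d)\to\pi_*(\cO/\cI_{d'})$ is $\sigma^*$.

It is enough to check the stalks at those $W$ with $g>0$. Let $s$ be a section of $\cO/\cI_{d'}$ on $\fC_W$. By Proposition \ref{prop:liouville} and \eqref{eq:gain}, at $\tau(W)$ it is congruent modulo $t$ to a constant $c\in\bar W$. Represent it there by $P/Q$ with $P,Q\in L[z]$, and let $Q_iz^i$ be a term of $Q$ of least value. The coefficient of $z^i$ in $P-cQ$ shows that $v(c-P_i/Q_i)\ge v(t)$. So we may take $c\in W$, which proves the first assertion. If $s$ lifts to a section of $\cO/\cI_d$, then Proposition \ref{prop:liouville} for $d$ and $b=0$ allows us to take $c=s(0)$. This proves the second.

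Finally, \eqref{eq:zero} is the first map of \eqref{eq:complex} followed by $\sigma^*$. By the claim, it factors through the composite in \eqref{eq:complex}. It is therefore zero.
\end{proof}

\subsection{Adding variables}

A construction of Thom--Sebastiani type raises the threshold above $1$. It also disposes of the small pole order which Proposition \ref{prop:step} leaves.

\begin{lemma}\label{lem:shift}
Let $\lambda\ge0$ with $N\lambda\in\mathbb Z$, and put $\fa'=\fa+(\xi^N)\subset A'=A[\xi]_{(\fp,\xi)}$. Let $i\ge0$. If
\[
H^{i+1}(\ZR(A'),\cL_{1/N}(\fa'))\longrightarrow H^{i+1}(\ZR(A'),\cL_{\lambda+1/N}(\fa'))
\]
is surjective, then $H^i(\fZ,\cL_\lambda(\fa)/\cO)=0$.
\end{lemma}

\begin{proof}
The sheaf $\cO$ has no higher cohomology on $\ZR(A[\xi])$, and $\cL_{\lambda+1/N}(\fa')/\cO$ is killed by a power of $\xi$. So we may replace $A'$ by $A[\xi]$ without changing these groups. Let $\pi\colon\ZR(A[\xi])\to\fZ$ be the projection, and put
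\[
\mathcal M_\lambda=R^1\pi_*\cL_{\lambda+1/N}(\fa').
\]
The direct image in degree $0$ is $\cO[\xi]$, as one sees on the generic fibre and at the Gauss valuation. The direct images in degrees above $1$ vanish by (Z3). The hypothesis thus says that $H^i(\mathcal M_0)\to H^i(\mathcal M_\lambda)$ is surjective. We construct maps
\[
\cL_\lambda(\fa)/\cO\longrightarrow\mathcal M_\lambda\xrightarrow{\ \res\ }\cL_\lambda(\fa)/\cO
\]
with composite the identity, such that $\res$ is compatible with increasing $\lambda$. Then $\res$ kills the image of $\mathcal M_0$, and the lemma follows.

The first map sends $h$ to the \v Cech class of $h/\xi$ for the open cover by $\{Nv(\xi)\le v(\fa)\}$ and $\{Nv(\xi)\ge v(\fa)\}$. If $h\in\cO$, then $h/\xi$ is a section on the first open set, so the class is zero.

For the second map, restrict to the union of the open sets where $\xi$ or $\fa$ is a unit. There our sheaf is $\cO$. Let $W\in\fZ$, and write $\fa W=aW$. By Corollary \ref{cor:line}, the first direct image of $\cO$ from this union has stalk
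\[
\bigoplus_{j\ge1}(W[1/a]/W)\,\xi^{-j}.
\]
Let $\res$ be the coefficient of $\xi^{-1}$. It remains to see that it lies in $\cL_\lambda(\fa)_W/W$.

Pull back to a valuation ring $W'$ dominating $W$ and containing an element $b$ with $b^N=a$. Our sheaf becomes $(b,\xi)^{-N\lambda-1}\cO$, and $b^{N\lambda}$ multiplies it into $(b,\xi)^{-1}\cO$. On $\ZR(W'[\xi])$ there is an exact sequence
\[
0\to(b,\xi)^{-1}\cO\to\cO^2\to(b,\xi)\cO\to0.
\]
A global section of the last sheaf is a polynomial whose constant term lies in $bW'$, so it lifts to $\cO^2$. Hence $H^1((b,\xi)^{-1}\cO)=0$. Therefore $b^{N\lambda}$ kills the residue, which is the required bound.
\end{proof}

\begin{theorem}\label{thm:KV}
If $\lambda$ is tame and $0\le\lambda<\lct(\fa)$, then $A\to\bR\Gamma(\fZ,\cL_\lambda(\fa))$ is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:line}, we may assume that $\fa$ is proper, and we must show that $\cL_\lambda(\fa)/\cO$ has no cohomology. Replacing $(\fa,\lambda)$ by $(\fa^M,\lambda/M)$, with $M$ invertible in $V$, we may assume $\lambda<1$. Choose a large $N$, invertible in $V$, such that $N\lambda\in\mathbb Z$, $\lambda+1/N<\lct(\fa)$, and $J=N(1-\lambda)-1\ge1$. For $0\le j\le J$, put
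\[
\fa_j=\fa+(\xi_1^N,\dots,\xi_j^N),\qquad\lambda_j=\lambda+j/N.
\]
By \eqref{eq:lct}, we have $\lambda_J<1<\lct(\fa_J)$. Applying Proposition \ref{prop:step} finitely many times shows that the cohomology of $\cL_{1/N}(\fa_J)$ surjects onto that of $\cL_{\lambda_J}(\fa_J)$. Lemma \ref{lem:shift} then proves the theorem for $(\fa_{J-1},\lambda_{J-1})$. Once the theorem holds for $(\fa_j,\lambda_j)$ with $j\geq1$, the target group in Lemma \ref{lem:shift} is zero, so it holds for $(\fa_{j-1},\lambda_{j-1})$.
\end{proof}

\section{Rationality of families of complete intersections}

\subsection{A Koszul complex with poles}

Let $B=A/I$ be a flat complete intersection over $V$ as in \S\ref{sec:thresholds}, and assume that $B$ is a domain. By adding a variable, we may assume $c\ge1$. Fix $b\in A\setminus I$, and put $\fa_e=I+(b^e)$. The Koszul differential of $f_1,\dots,f_c$ defines a complex on $\fZ$,
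\[
\cK_e=\big[\,\cL_c(\fa_e)\to\cdots\to\cL_j(\fa_e)^{\oplus\binom cj}\to\cdots\to\cL_1(\fa_e)^{\oplus c}\to\cO\,\big],
\]
placed in degrees $-c,\dots,0$. It maps to the sheaf $\cH=\cO/(I\cO[1/b]\cap\cO)$.

The local ring $A_I$ is regular, so it is dominated by a valuation ring of $K$ with residue field $\Frac(B)$. Composition with this valuation gives a morphism $\ZR(B)\to\fZ$, and hence maps $H^i(\fZ,\cH)\to H^i(\ZR(B),\cO)$.

\begin{lemma}\label{lem:koszul}
Let $Y$ be the model of $B$ defined by a point $[b:b_1:\dots:b_l]$, with $b_j\in A$. Every $\alpha\in H^i(Y,\cO_Y)$ determines a class $\bar\alpha\in H^i(\fZ,\cH)$ which has the same image as $\alpha$ in $H^i(\ZR(B),\cO)$. This class lifts to $H^i(\fZ,\cK_e)$ for large $e$.
\end{lemma}

\begin{proof}
The same coordinates define a model $Z$ of $A$, which is isomorphic to $\Spec(A)$ over $D(b)$. The scheme $Y\subset Z$ is the closure of $\Spec(B[1/b])$, so its ideal is $I\cO_Z[1/b]\cap\cO_Z$. Pulling back along $\fZ\to Z$ gives $\bar\alpha$.

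Put $\cK=\colim_e\cK_e$, and let $W\in\fZ$. If $IW$ contains a power of $b$, then $\cK_W$ is exact and $\cH_W=0$. Otherwise $\fa_eW=b^eW$ for all $e$, and the terms of $\cK_W$ in negative degrees are free $W[1/b]$-modules. It follows that $\cH$ is the cohomology sheaf of $\cK$ in degree $0$, and that $b$ acts invertibly on $\tau^{\le-1}\cK$.

The obstruction to lifting $\bar\alpha$ lies in $H^{i+1}(\fZ,\tau^{\le-1}\cK)$. For large $N$, the class $b^N\alpha$ is zero if $i>0$, and comes from $A$ if $i=0$. So the obstruction is killed by $b^N$, and it vanishes.
\end{proof}

\subsection{$F$-rational and canonical fibres}

\begin{theorem}\label{thm:main}
Let $V$ be a valuation ring, and let $B$ be the local ring of a flat, finitely presented $V$-scheme at a point of its special fibre. Suppose that near this point the geometric special fibre is a local complete intersection which is $F$-rational, or which is canonical and has a resolution. Then $B$ is valuatively rational.
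\end{theorem}

\begin{proof}
The special fibre is geometrically normal, so $B$ is a normal domain \cite[11.3.13]{EGA}. The scheme is smooth over $V$ at the prime $\fm_VB$. The local ring there is essentially \'etale over a Gauss valuation ring, and hence is a valuation ring. After scaling and permuting coordinates, every model of $B$ is therefore defined by a point $[b:b_1:\dots:b_l]$ with $b,b_j\in A$ and $b\notin I+\fm_VA$.

By Lemma \ref{lem:thresholds}(2), we have $\lct(\fa_e)>c$ for every $e$. So Theorem \ref{thm:KV} applies to every term of $\cK_e$. It identifies $\bR\Gamma(\fZ,\cK_e)$ with the Koszul complex of $f_1,\dots,f_c$ on $A$, that is, with $B$. By Lemma \ref{lem:koszul}, the image of $H^i(Y,\cO_Y)$ in $H^i(\ZR(B),\cO)$ is $B$ for $i=0$ and zero for $i>0$. Now use (Z1).
\end{proof}

\begin{corollary}\label{cor:base-change}
Let $R\to S$ be a flat, finitely presented map of domains whose geometric fibres are everywhere as in Theorem \ref{thm:main}. Then
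\[
\bR\Gamma(\ZR(R),\cO)\otimes_RS\simeq\bR\Gamma(\ZR(S),\cO).
\]
Thus $S$ is valuatively rational if $R$ is, and the converse holds if $R\to S$ is faithfully flat.
\end{corollary}

\begin{proof}
Let $\pi\colon\ZR(S)\to\ZR(R)$ be the projection, and let $W\in\ZR(R)$. By flatness, $W\otimes_RS$ is the subring $WS$ of $\Frac(S)$. Theorem \ref{thm:main} applies to each of its local rings, over a suitable localization of $W$. So it is valuatively rational by (Z3), and (Z2) gives $\bR\pi_*\cO=\cO\otimes_RS$. Finally, $S$ is a filtered colimit of finite free $R$-modules, so tensoring with it commutes with cohomology.
\end{proof}

\begin{remark}
If $V$ is Noetherian, for example $V=\mathbb Z_p$, then Corollary \ref{cor:resolution} gives rationality and Grauert--Riemenschneider vanishing for every resolution of $\Spec(B)$. The case of a field is included. One cannot simply drop the complete intersection hypothesis from the canonical case, since terminal singularities in characteristic $p$ need not be Cohen--Macaulay \cite{Tot19}.
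\end{remark}

\subsection{$F$-pure fibres}

If the special fibre is only $F$-pure, the last term of $\cK_e$ can sit exactly at the threshold. We still show that its cohomology is killed by a small power of the uniformizer after a tame base change. A normal crossings model then allows us to remove that factor.

\begin{theorem}\label{thm:F-pure}
Let $X$ be a flat scheme of finite type over a discrete valuation ring $V$. Suppose that the generic fibre is smooth and that the geometric special fibre is an $F$-pure local complete intersection. Let $f\colon Y\to X$ be proper, birational, and an isomorphism on generic fibres, where $Y$ is regular and its special fibre has strict normal crossings support. Then $\bR f_*\cO_Y=\cO_X$ and $\bR f_*\omega_Y=\omega_X$.
\end{theorem}

\begin{proof}
Let $t$ be a uniformizer. We may replace $X$ by the spectrum of its local ring $B=A/I$ at a point of the special fibre. For $N$ invertible in $V$, put
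\[
V'=V[t^{1/N}],\qquad A'=A\otimes_VV',\qquad B'=B\otimes_VV'.
\]
The local rings $B$ and $B'$ are Cohen--Macaulay, with regular generic fibre and reduced special fibre, so they are normal domains. By duality, it suffices to show that every $\alpha\in H^i(Y,\cO_Y)$ with $i>0$ is zero.

By \cite{RG71}, $Y$ is dominated by the blowup of an ideal containing a power of $t$. By Lemma \ref{lem:koszul}, the class $\bar\alpha$ then lifts to the complex $\cK_e$ attached to $\fa_e=I+(t^e)$, for some $e$. Write $\operatorname{div}_Y(t)=\sum m_lE_l$, and choose $N>e\max m_l$.

Pull the lift back to the corresponding complex $\cK_e'$ on $\ZR(A')$. By Lemma \ref{lem:thresholds}(1), we have $\lct(\fa_eA')\ge c$. Theorem \ref{thm:KV} applies to all terms of $\cK_e'$ except the one in degree $-c$, and gives
\[
H^i(\cK_e')\cong H^{i+c}(\cL_c(\fa_eA')).
\]
Since $t^e\in\fa_e$, multiplication by $t^{e/N}$ on $\cL_c(\fa_eA')$ factors through $\cL_{c-1/N}(\fa_eA')$. The latter sheaf has no higher cohomology, again by Theorem \ref{thm:KV}. Hence $t^{e/N}\alpha$ vanishes on $\ZR(B')$, and therefore on some proper birational $Y'\to Y\otimes_VV'$.

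Let $\mathcal Y\to Y$ be the stack of $N$-th roots of the divisors $E_l$. It is a regular tame Deligne--Mumford stack, and it carries a Cartier divisor $\mathcal D$ with $N\mathcal D=\operatorname{div}(t)$. The cyclic cover
\[
\mathcal Y'=\Spec_{\mathcal Y}\bigoplus_{j=0}^{N-1}t^{j/N}\cO(j\mathcal D)
\]
is \'etale over $\mathcal Y$, hence regular, and it maps birationally to $Y\otimes_VV'$. The pullback of $Y'$ to $\mathcal Y'$ is proper, representable and generically an isomorphism. The proof of Lemma \ref{lem:trace} applies to it, and shows that $t^{e/N}\alpha=0$ in $H^i(\mathcal Y',\cO)$. But $t^{e/N}\alpha$ is the image of $\alpha$ in the direct summand
\[
H^i(\mathcal Y,\cO(e\mathcal D))=H^i\Big(Y,\cO_Y\Big(\sum_l\lfloor em_l/N\rfloor E_l\Big)\Big)=H^i(Y,\cO_Y).
\]
Thus $\alpha=0$.
\end{proof}

\begin{remark}
The proof uses $F$-purity only to know that the special fibre is reduced and that $\lct(I)\ge c$. So Theorem \ref{thm:F-pure} holds whenever the geometric special fibre is a reduced local complete intersection whose jet schemes all have the expected dimension.
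\end{remark}

\small
\begin{thebibliography}{Mus02}

\bibitem[AD]{AD} B. Antieau and R. Datta, \emph{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021).

\bibitem[BKR]{BKR} J. Baudin, T. Kawakami and L. R\"osler, \emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem[Bha12]{Bha12} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012).

\bibitem[CR11]{CR11} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011).

\bibitem[CR15]{CR15} A. Chatzistamatiou and K. R\"ulling, \emph{Vanishing of the higher direct images of the structure sheaf}, Compos. Math. \textbf{151} (2015).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

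\bibitem[Elk78]{Elk78} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[ELW]{ELW} H. Esnault, M. Levine and O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Fed83]{Fed83} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[FK18]{FK18} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, European Mathematical Society, 2018.

\bibitem[GL]{GL} A. Givental and Y.-P. Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. \textbf{151} (2003).

\bibitem[Gla96]{Gla96} D. Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[HW02]{HW02} N. Hara and K.-i. Watanabe, \emph{$F$-regular and $F$-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).

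\bibitem[IR]{IR} S. Ishii and A. J. Reguera, \emph{Singularities in arbitrary characteristic via jet schemes}, in: Hodge theory and $L^2$-analysis, International Press, 2017; arXiv:1510.05210.

\bibitem[IY]{IY} S. Ishii and K.-i. Yoshida, \emph{On vanishing of higher direct images of the structure sheaf}, arXiv:2410.15282.

\bibitem[Kov00]{Kov00} S. Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000).

\bibitem[Lyu]{Lyu} S. Lyu, \emph{Regular rings over valuation rings}, arXiv:2603.29104.

\bibitem[MS21]{MS21} L. Ma and K. Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021).

\bibitem[Mus01]{Mus01} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[Mus02]{Mus02} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002). For the hypersurface attached to an ideal, see also his \emph{Bernstein--Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022).

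\bibitem[Ray70]{Ray70} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Tot19]{Tot19} B. Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[vdP82]{vdP82} M. van der Put, \emph{Cohomology on affinoid spaces}, Compos. Math. \textbf{45} (1982).

\bibitem[Zhu]{Zhu} Z. Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. \textbf{287} (2017); arXiv:1308.5445.

\end{thebibliography}

\end{document}
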